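\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{step}{Step}[thm]

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\sO}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}
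\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\sW}{\mathcal W}
\newcommand{\Car}{\mathsf C}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\title[Equidimensionality of the Albanese morphism]{Equidimensionality of the Albanese morphism for log canonical pairs in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective pair in characteristic $p>0$ with $-(K_X+\Delta)$ nef. For strongly $F$-regular pairs, Ejiri and Patakfalvi proved that the Albanese morphism $a$ is surjective and has no exceptional divisors. We prove that $a$ is surjective and \emph{equidimensional}, with connected fibers, as soon as the pair is, over a dense open subset of $a(X)$, sharply $F$-pure, or log canonical with a log resolution, or uniformly klt. Moreover, no fiber has a smaller log canonical threshold than the general one.

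Nothing is assumed about the Cartier index or about the singularities of the geometric fibers. In contrast with characteristic zero, $a$ can fail to be flat.
\end{abstract}
\maketitle

\section{Introduction}
\emph{The ground field $k$ is algebraically closed of characteristic $p>0$.}

The Albanese morphism $a:X\to A$ of a projective pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef is expected to degenerate very little. This expectation began with the surjectivity conjecture of Demailly, Peternell and Schneider \cite{DPS93}. How much is true depends on the singularities:
\begin{itemize}
\item For complex projective manifolds, $a$ is surjective \cite{Zha96}, equidimensional \cite{LTZZ10}, and even locally trivial \cite{Cao19}.
\item For complex log canonical pairs, $a$ is an algebraic fiber space \cite{Zha05}. It is locally stable, hence flat, but it need not be isotrivial \cite{BFPT24}.
\item For strongly $F$-regular pairs of index prime to $p$, Ejiri and Patakfalvi showed that $a$ is surjective, has no exceptional divisors, and has connected fibers \cite[Theorem 1.3]{EP23}. Fan and Zhang recently showed that it is an algebraic fiber space, locally trivial after an isogeny \cite{FZ26}. Earlier special cases are in \cite{PZ19,Eji23,CWZ23}.
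\item If the index is prime to $p$ and the \emph{geometric} generic fiber is $F$-pure, then $a$ is an algebraic fiber space \cite[Theorem 1.1]{Eji19}.
\end{itemize}
We treat log canonical pairs in characteristic $p$ with arbitrary geometric fibers. The proof in \cite{EP23} adds small multiples of uncontrolled divisors to $\Delta$, and a log canonical pair leaves no room for this. In \cite{FZ26} flatness is a consequence of local triviality, which is false here.

\subsection{The log smooth case.}

\begin{thm}[\scshape Log smooth case of Theorem \ref{thm:main}]\label{thm:smooth}
Let $X$ be a smooth projective variety, and let $\Delta$ be a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1]$. If $-(K_X+\Delta)$ is nef, then the Albanese morphism $a:X\to A$ is flat and surjective, and so is its restriction to every stratum of $\lfloor\Delta\rfloor$.
\end{thm}

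\subsection{Singularities and the fibers of the Albanese morphism.}
Let $0\ne\fb\subseteq\sO_{A,0}$ be an ideal, and let $\fb_y$ be its translate to a closed point $y\in A$. Write $\lct_y(\fb)$ for the supremum of the $c\ge0$ such that $(X,\Delta,(\fb_y\sO_X)^c)$ is log canonical over a neighborhood of $y$. When $\fb$ is the maximal ideal, this is the log canonical threshold of the fiber over $y$.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a projective pair with $-(K_X+\Delta)$ nef, and let $a:X\to A$ be its Albanese morphism. Assume that over a dense open subset of $a(X)$ the pair is
\begin{itemize}
\item[\rm(a)] sharply $F$-pure, or
\item[\rm(b)] log canonical and admits a log resolution, or
\item[\rm(c)] uniformly klt (Definition \ref{defn:sing}).
\end{itemize}
Then:
\begin{enumerate}
\item\label{it:surj} {\scshape Surjectivity.} We have $a(X)=A$.
\item\label{it:equi} {\scshape Equidimensionality.} Every fiber of $a$ has pure dimension $\dim X-\dim A$. In particular, $a$ is flat wherever $X$ is Cohen--Macaulay.
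\item\label{it:lct} {\scshape Singularities of special fibers.} There is a dense open set $A^\circ\subseteq A$ such that $\lct_y(\fb)\ge\lct_{y_1}(\fb)>0$ for all $y\in A$, $y_1\in A^\circ$ and $\fb\neq0$. In particular, $(X,\Delta)$ is log canonical everywhere, and every log canonical center maps onto $A$.
\item\label{it:stein} {\scshape Connected fibers.} In the Stein factorization $X\to Y\to A$, the morphism $Y\to A$ is purely inseparable.
\end{enumerate}
\end{thm}

Case (a) contains all pairs considered in \cite[Theorem 1.3]{EP23} and \cite{FZ26}. Case (b) contains \emph{all} log canonical pairs with $\dim X-\dim a(X)\le3$, by \cite{CP19,CJS20} applied to the generic fiber. Case (c) contains the pairs $(X,cD)$ with $X$ smooth and $c<\lct(D)$, in any dimension. If the pair is log smooth relative to a dense open subset of $A$, then \eqref{it:lct} shows that $(X,\Delta+a^*D)$ is log canonical for every simple normal crossing divisor $D$ on $A$. So \eqref{it:lct} is the counterpart of local stability.

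Much of the theorem holds under an assumption on discrepancies alone:
\begin{itemize}
\item[$(\star)$] There is a dense affine open set $V\subseteq a(X)$ such that, for each $0\ne h\in\sO(V)$, the pair $(X,\Delta+\eps\dv(a^*h))$ is log canonical over $V$ for some $\eps>0$.
\end{itemize}
Each of (a), (b) and (c) implies $(\star)$, by Lemma \ref{lem:cases}.

\begin{thm}\label{thm:star}
Let $(X,\Delta)$ be a projective pair with $-(K_X+\Delta)$ nef that satisfies $(\star)$. Then \eqref{it:surj}, \eqref{it:lct} and \eqref{it:stein} of Theorem \ref{thm:main} hold, and $a$ has no exceptional divisors.
\end{thm}

We fall short of treating every log canonical pair, because we do not prove $(\star)$ for all of them. By case (b), a log resolution of the generic fiber is the only missing input.

\subsection{Flatness and fiber spaces.}
Conclusions \eqref{it:equi} and \eqref{it:stein} cannot be strengthened to their characteristic zero forms.

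\begin{thm}\label{thm:examples}
There are projective log canonical pairs $(X,\Delta)$ with $K_X+\Delta\equiv0$ of each of the following kinds.
\begin{enumerate}
\item For $p=2$: a fourfold, log smooth outside finitely many points, for which $a$ is not flat.
\item For every $p$: a pair with $X$ smooth, for which $X\to Y$ is a projective bundle and $Y\to A$ is not an isomorphism. For $p=2$ the pair can be taken log smooth.
\end{enumerate}
\end{thm}

Thus neither \cite[Theorem 1.3(4)]{EP23} nor the fiber space theorem of \cite{FZ26} extends to $F$-pure pairs.

\subsection{Outline of the argument.}
Fix a curve $\gamma:C\to A$ and a very ample divisor $L$ on $X$. To a local section of $a_*\sO_X(mL)$ we attach a number $\nu$, the infimum of the Harder--Narasimhan slopes of its jets along the graph of $\gamma$. As $\Omega_A$ is trivial, this infimum is not $-\infty$. The construction takes place on the constant family $C\times X\to C$, so it is compatible with the Cartier operator of $X$, however singular the fibers of $a$ are.

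The Cartier operator fixes logarithmic forms, and this gives a lower bound for $\nu$ on Jacobians. Together with the nefness of $-(K_X+\Delta)$, that bound shows that the extremal valuations above $\nu$ have small log discrepancy (Theorem \ref{thm:technical}). We use this in three ways.
\begin{enumerate}
\item Modifying the jets at one point of $C$ transports a divisorial valuation from any fiber to a general fiber, without raising its log discrepancy. This gives surjectivity and the comparison of thresholds.
\item Ramification in the Stein factorization, or an exceptional divisor, yields a function on $A$ with $\nu>0$. This gives a log canonical place that is not horizontal, a contradiction.
\item If a fiber is too large, the degree of $X$ over a curve through that point is smaller than over a generic translate of the curve. But log canonical places do not move (Lemma \ref{lem:rigid}), and this forces the opposite inequality.
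\end{enumerate}

Several ideas are borrowed. Avoiding bad fibers by means of a constant family is also the key point of \cite{FZ26}. Slopes of jets along a curve are used as in Bost's method \cite{Bos01}. Xu and Zhuang \cite{XZ20} related Harder--Narasimhan filtrations to log canonical thresholds in characteristic zero. The two descriptions of log discrepancy in Section \ref{sec:val} are those of Temkin \cite{Tem16} and of Canton \cite{Can17}, the latter following Cascini, Musta\c t\u a and Schwede. The maximality argument in Step \ref{step:zorn} is modeled on \cite[Theorem 1.2.1]{Ber90}.

\section{Notations and definitions}
A \emph{pair} consists of a normal variety $X$ and an effective $\mathbb Q$-divisor $\Delta$ with $K_X+\Delta$ being $\mathbb Q$-Cartier, of any index. We put $X^\circ=X_{\rm reg}\setminus\Supp\Delta$. The Albanese morphism is the universal \emph{morphism} to an abelian variety. A prime divisor on $X$ is \emph{exceptional} for $a$ if its image has codimension at least two. The letter $q$ denotes a power $p^e$.

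We write $\ell_{X,\Delta}(E)$ for the log discrepancy of a prime divisor $E$ on a normal birational model of $X$. A triple $(X,\Delta,\mathfrak a^c)$ is \emph{log canonical} if $\ell_{X,\Delta}(E)\ge c\ord_E(\mathfrak a)$ for all such $E$.

\begin{defn}\label{defn:sing}
A pair $(X,\Delta)$ is
\begin{enumerate}
\item \emph{sharply $F$-pure} if, locally on $X$, the map $\sO_X\to F^e_*\sO_X(\lceil(p^e-1)\Delta\rceil)$ splits for some $e>0$;
\item \emph{uniformly klt} if, for every effective Cartier divisor $D$, the pair $(X,\Delta+\eps D)$ is log canonical for some $\eps>0$.
\end{enumerate}
\end{defn}

Let $C$ be a smooth projective curve with a closed point $c_0$. Let $\wt C$ be its perfection, and let $k'$ be the function field of $\wt C$. Frobenius is an automorphism of $\wt C$, and $\sO(tc_0)$ is a line bundle on $\wt C$ for $t\in\mathbb Z[1/p]$. Vector bundles on $\wt C$ descend to some $C^{1/q}$, so nefness and degree make sense for them. We normalize by $\deg\sO(c_0)=1$, and we tacitly pull sheaves back from $C$ to $\wt C$.

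\begin{defn}
Let $\sE$ be a quasi-coherent sheaf on $\wt C$, and let $s$ lie in its generic stalk $\sE_{k'}$. The \emph{slope} $\mu(s)$ is the supremum of the $t\in\mathbb Z[1/p]$ for which $s$ lies in the generic image of a map $\mathcal N(tc_0)\to\sE$, with $\mathcal N$ a nef vector bundle.
\end{defn}

Nefness is preserved by sums, tensor products, extensions and Frobenius pullback. This gives the following rules.
\begin{itemize}
\item[(S1)] The sets $\{\mu\ge t\}$ are $k'$-subspaces. Morphisms do not decrease $\mu$, twisting by $\sO(tc_0)$ adds $t$ to it, and $\mu(s\otimes s')\ge\mu(s)+\mu(s')$.
\item[(S2)] If $\Phi:\sE\to\sE'$ is $p^{-1}$-linear, then $\mu(\Phi s)\ge\mu(s)/p$.
\item[(S3)] For $\sE$ coherent on $C$, we have $\mu\ge t$ on all of $\sE_{k'}$ exactly when $(\sE/{\rm torsion})\langle-t\rangle$ is nef. This property passes to extensions and to targets of generically surjective maps.
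\item[(S4)] In a line bundle, the slope of a non-zero element is the degree. For a nef vector bundle, $\deg\sE\ge\int_0^\infty\dim_{k'}\{\mu\ge t\}\,dt$.
\end{itemize}
For the last inequality, filter $\sE$ by the subbundles with generic stalks $\{\mu\ge t\}$. The graded piece of index $t$ has slope at least $t$.

\section{Log discrepancies of real valuations}\label{sec:val}
Let $K$ be a function field of transcendence degree $n$ over a perfect field of characteristic $p$. \emph{Valuations} are real valued and trivial on the ground field. We allow the trivial valuation, and we call $t\ord_E$ \emph{divisorial} for every $t\ge0$. For $\xi=(\xi_1,\dots,\xi_n)\in(K^*)^n$ put $\dlog\xi=\bigwedge_i d\xi_i/\xi_i$. For $0\ne\omega\in\Omega_K^n$ define
\begin{equation}\label{eq:ell}
\ell_\omega(v)=\sup\{v(\omega/\dlog\xi):\dlog\xi\ne0\}\in\mathbb R\cup\{\infty\}.
\end{equation}
Then $\ell_{f\omega}(v)=\ell_\omega(v)+v(f)$. Also $\ell_\omega(\ord_E)=1+\ord_E\omega$, because $\dlog\xi$ has at most a simple pole along $E$, and has one for suitable $\xi$. So for a valuation $v$ centered on a pair $(X,\Delta)$, the number
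\[
\ell_{X,\Delta}(v):=\ell_\omega(v)-v(\dv\omega+\Delta)=\sup_\xi\big(-v(\dv(\dlog\xi)+\Delta)\big)
\]
extends the usual log discrepancy.

Let $\Car$ be the Cartier operator on $\Omega^n_K$. It is $p^{-1}$-linear and fixes every $\dlog\xi$. Put $\phi_\omega(f)=\Car(f\omega)/\omega$.

\begin{lem}\label{lem:cartier}
We have $(p-1)\ell_\omega(v)=\sup_{f\in K^*}\big(v(f)-p\,v(\phi_\omega f)\big)$. If this supremum is attained, then so is the one in \eqref{eq:ell}.
\end{lem}

\begin{proof}
Multiplying $\omega$ by $g$ adds $(p-1)v(g)$ to both sides. For $\omega=\dlog\xi$ the right side is non-negative, as $\phi_\omega(1)=1$. This proves the inequality $\le$.

Now take $\omega=dx_1\wedge\dots\wedge dx_n$ for a $p$-basis $x_i$, with dual derivations $\partial_i$. Put
\[
K_i=K^p(x_1,\dots,x_i),\qquad \rho_i=\sup_{f\in K_i^*}\big(v(f)-v(\partial_if)\big).
\]
We have $\partial_i^{p-1}K_i\subseteq K_{i-1}$ and $(\phi_\omega f)^p=\pm\partial_1^{p-1}\cdots\partial_n^{p-1}f$. Hence the right side is at most $(p-1)\sum\rho_i$. For $\xi_i\in K_i$ the Jacobian matrix is triangular, so $v(\omega/\dlog\xi)=\sum(v(\xi_i)-v(\partial_i\xi_i))$. Hence $\sum\rho_i\le\ell_\omega(v)$. All these inequalities are therefore equalities, and in particular
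\begin{equation}\label{eq:tower}
\ell_\omega(v)=\rho_1+\dots+\rho_n.
\end{equation}
If some $f$ attains the supremum in the lemma, then every $\rho_i$ is attained, and so is \eqref{eq:ell}.
\end{proof}

Taking $f=1$ gives
\begin{equation}\label{eq:order}
p\,\ell_{\Car\omega}(v)\ge\ell_\omega(v).
\end{equation}
We will need to pass from divisors to arbitrary valuations. In \cite{Can17} this is done with log resolutions. The next proposition avoids them.

\begin{prop}\label{prop:approx}
Suppose that $\ell_\omega(v)<\infty$. For every finite set $S\subset K^*$ and every $\eps>0$ there is a divisorial valuation $w$ with $\ell_\omega(w)\le\ell_\omega(v)+\eps$ and $|w(f)-v(f)|\le\eps|v(f)|$ for all $f\in S$.
\end{prop}

\begin{proof}
Call $v$ \emph{approximable} if the conclusion holds. This does not depend on $\omega$.

\begin{step}\label{step:gauss}
\emph{Goal:} if $K=K_1(x)$ and $v(\sum a_ix^i)=\min(u(a_i)+ir)$ is a Gauss extension of an approximable $u$, then $v$ is approximable.

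For $\omega=\omega_1\wedge dx/x$ we have $\phi_\omega(\sum a_ix^i)=\sum\phi_{\omega_1}(a_{pi})x^i$. The supremum in Lemma \ref{lem:cartier} can be computed on polynomials, so $\ell_\omega(v)=\ell_{\omega_1}(u)$. This holds for every Gauss extension.

Let $u'$ be a divisorial approximation of $u$. If $mr=u(b)$ for some $m>0$ and $b\in K_1^*$, fix such $m$ and $b$, and put $r'=u'(b)/m$. Otherwise take $r'$ close to $r$ and commensurable with the values of $u'$. The Gauss extension of $u'$ with parameter $r'$ is divisorial. If $u'$ is close enough to $u$, this extension vanishes on any prescribed finite set of Laurent monomials on which $v$ vanishes. So it approximates $v$ as required.
\end{step}

\begin{step}\label{step:finite}
\emph{Goal:} if $K/K'$ is finite and separable and $u=v|_{K'}$ is approximable, then so is $v$.

Take $\omega\in\Omega_{K'}^n$. Let $T_v$ be the trace map between the completions, and put $\delta(v)=\inf_x(u(T_vx)-v(x))\ge0$. By \eqref{eq:ell} we have $\ell_\omega(u)\le\ell_\omega(v)<\infty$. So the maps $\phi_\omega$ extend to both completions. They commute with $T_v$, because $K=K^pK'$. Compute in two ways the supremum of $v$ on the preimage of $1$ under $T_v\phi_\omega=\phi_\omega T_v$. The result is $(p-1)\ell_\omega(v)-p\delta(v)=(p-1)\ell_\omega(u)-\delta(v)$, that is,
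\begin{equation}\label{eq:different}
\ell_\omega(v)=\ell_\omega(u)+\delta(v).
\end{equation}

By weak approximation, choose $x\in K^*$ with $u(\Tr x)<v(x)+\delta(v)+\eps$, and with $v'(x)>u(\Tr x)$ for each other extension $v'$ of $u$. Let $u_i$ be a net of better and better divisorial approximations of $u$. The trace is the sum of the local traces. So $u_i$ has an extension $v_i$, necessarily divisorial, with
\begin{equation}\label{eq:trace}
v_i(x)+\delta(v_i)\le u_i(\Tr x).
\end{equation}
If $f\in K^*$ has minimal equation $\sum a_jf^j=0$, then $v_i(f)$ is one of the numbers $u_i(a_j/a_l)/(l-j)$. So after passing to a subnet, $v_i$ converges pointwise to an extension $v'$ of $u$, and $v'(f)=0$ implies that eventually $v_i(f)=0$. By \eqref{eq:trace} and the choice of $x$, we get $v'=v$ and $\limsup\delta(v_i)\le\delta(v)+\eps$. Now apply \eqref{eq:different} to $v$ and to the $v_i$.
\end{step}

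\begin{step}
\emph{Goal:} the general case, by induction on $n$.

The case $n=0$ is trivial. By Step \ref{step:finite} we may assume that $K=K_1(x)$. Let $P\subset K_1[x]$ be a finite set containing $x$ and numerators and denominators of the elements of $S$. Let $\partial^{[i]}$ be the Hasse derivatives in $x$, and put
\[
r=\max_{f\in P,\ i>0}\frac{v(f)-v(\partial^{[i]}f)}{i},\qquad v_r(f)=\min_{i\ge0}\big(v(\partial^{[i]}f)+ir\big)\quad\text{for }f\in K_1[x].
\]
This is a valuation, being the pullback of a Gauss extension of $v$ under $f\mapsto f(x+T)$. It agrees with $v$ on $K_1$ and on $P$. For $\omega=\omega_1\wedge dx$, Lucas' theorem gives $\partial^{[i]}\phi_\omega=\phi_\omega\partial^{[pi]}$. Hence, for all $i$,
\[
v_r(f)\le v(\partial^{[pi]}f)+pir\le p\big(v(\partial^{[i]}\phi_\omega f)+ir\big)+(p-1)\ell_\omega(v).
\]
So $\ell_\omega(v_r)\le\ell_\omega(v)$, and it suffices to show that $v_r$ is approximable.

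By the choice of $r$, there is $Q\in P$ such that the initial form of $Q(x+T)$ has positive degree in $T$. Replacing $Q$ by $xQ$ if necessary, we may assume that $K/K_1(Q)$ is separable. The powers of this initial form have distinct degrees, so the restriction of $v_r$ to $K_1(Q)$ is a Gauss extension of $v|_{K_1}$. We conclude by induction and Steps \ref{step:gauss} and \ref{step:finite}.\qedhere
\end{step}
\end{proof}

\begin{cor}\label{cor:allval}
If $(X,\Delta,\mathfrak a^c)$ is log canonical, then $\ell_{X,\Delta}(v)\ge c\,v(\mathfrak a)$ for every valuation $v$ centered on $X$.
\end{cor}

\begin{proof}
Work in a small affine neighborhood of the center. Let $S$ contain generators of its coordinate ring, generators of $\mathfrak a$, and an equation for a multiple of $\dv\omega+\Delta$.
\end{proof}

Assumptions (a), (b) and (c) enter only through the next two lemmas. In both, $U\subseteq X$ is the preimage of a dense open subset of $a(X)$ over which one of them holds.

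\begin{lem}\label{lem:cases}
Condition $(\star)$ holds. Moreover, if a valuation $w$ is centered on $U$ and $\ell_{X,\Delta}(w)\le0$, then $w(\dv(\dlog\xi)+\Delta)=0$ for some $\xi$.
\end{lem}

\begin{proof}
In case (c), condition $(\star)$ is clear, and $w$ is trivial by Corollary \ref{cor:allval}. In case (b), replace the pair by a log resolution with the reduced boundary. This can only lower log discrepancies, so it is enough to treat the new pair, which is sharply $F$-pure. Hence we assume (a).

Cover $U$ by finitely many affine open sets, each carrying a Frobenius splitting $\psi(f)=\phi_\omega^e(zf)$ with $\dv z\ge(q-1)(\dv\omega+\Delta)$. For any valuation $w$ centered on such a set, iterating Lemma \ref{lem:cartier} gives
\begin{equation}\label{eq:split}
w(f)-q\,w(\psi f)\le(q-1)\ell_\omega(w)-w(z)\le(q-1)\ell_{X,\Delta}(w).
\end{equation}
Take $f=1$. We see that $\ell_{X,\Delta}(w)\ge0$, and that in the case of equality $z$ attains the supremum in Lemma \ref{lem:cartier}. This proves the second assertion.

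Each $\psi$ has only finitely many compatible prime ideals \cite{KM09,Sch09}. Choose $V$ affine, with $a^{-1}(V)\subseteq U$, and disjoint from the images of the compatible subvarieties that do not dominate $a(X)$. Let $0\ne h\in\sO(V)$. Over $V$, the ideal $\sum_{j\ge1}\psi^j(h\sO_X)$ is compatible and contains $h$. Its minimal primes would be compatible too, so it is the unit ideal. Write $1=\sum_{j\le j_0}\psi^j(hf_j)$. For each $w$, one of these terms has value zero. Then \eqref{eq:split} for $\psi^j$ gives $w(h)\le(q^{j_0}-1)\ell_{X,\Delta}(w)$. This proves $(\star)$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $k'\supseteq k$ be a perfect field, and let $v$ be a valuation of $k'(X)$ with $\ell_{X_{k'},\Delta_{k'}}(v)\le0$. Assume that $w=v|_{k(X)}$ is centered on $U$. Then $v(\sum\lambda_if_i)=\min w(f_i)$ whenever $f_i\in k(X)$ and the $\lambda_i\in k'$ are linearly independent over $k$.
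\end{lem}

\begin{proof}
By \eqref{eq:ell} we have $\ell_{X,\Delta}(w)\le0$. The tuple $\xi\in k(X)^n$ given by Lemma \ref{lem:cases} therefore attains the supremum \eqref{eq:ell} for $v$. Put $D_i=\xi_i\,\partial/\partial\xi_i$. Replacing $\xi_i$ by $f$ multiplies $\dlog\xi$ by $D_if/f$, so $v(D_if)\ge v(f)$ for all $f$. Hence the $D_i$ act on the graded ring $\gr_vk'(X)$.

It follows that the initial forms $\bar\xi_i$ are algebraically independent over $k'$. Indeed, a relation of minimal degree would have vanishing partial derivatives, so it would be a $p$-th power.

The ring $\gr_wk(X)\otimes_kk'$ is a domain, as $k$ is algebraically closed. It is algebraic over $k'[\bar\xi]$ by Abhyankar's inequality. Its map to $\gr_vk'(X)$ is injective on $k'[\bar\xi]$, and hence injective. This is the assertion.
\end{proof}

\section{Filtrations associated to curves}

\begin{notation}\label{not:curve}
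Let $(X,\Delta)$ be a projective pair of dimension $n$, let $a:X\to A$ be a morphism to an abelian variety, and let $L$ be very ample. We fix:
\begin{itemize}
\item a dense open set $X'\subseteq X$ and a factorization $X'\xrightarrow{f}Y\xrightarrow{\pi}A$ of $a|_{X'}$ through a variety $Y$;
\item a morphism $\sigma:C\to X'$ from a smooth projective curve, such that $\pi$ is unramified at the generic point of the image of $\gamma=f\sigma$;
\item closed points $c_0,c_1\in C$ with $\sigma(c_1)\in X^\circ$;
\item a valuation $u$ of $k(X)$, either trivial or of the form $\ord_E$, such that
\begin{equation}\label{eq:hull}
\ord_{c_0}\sigma^*z\ge u(z)\ge0\quad\text{for all }z\in\sO_{X,\sigma(c_0)}.
\end{equation}
\end{itemize}
Let $\sM$ be one of the sheaves $\sL_m=\sO_X(mL)$ and $\sW_m=\omega_X(mL)$, for $m\ge0$. Trivialize $L$ at the center of $u$. The \emph{order} of a section $z$ of $\sL_m$ is $u(z)$, and that of a section $\eta$ of $\sW_m$ is $\ell_\eta(u)$. Let $\sM^j\subseteq\sM$ be the subsheaf of sections of order at least $j$, with no condition on open sets that miss the center. On $\wt C\times Y$ put
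\[
\wt\sM=\sum_{j\in\mathbb Z[1/p]}\sO(jc_0)\boxtimes f_*(\sM^j|_{X'})\ \subseteq\ k'\boxtimes f_*(\sM|_{X'}).
\]
For trivial $u$, this is the pullback of $f_*(\sM|_{X'})$. Let $I$ be the ideal of the graph of $\gamma$. We view $\wt\sM/I^N\wt\sM$ as a quasi-coherent sheaf on $\wt C$.

Let $x\in X(k')$ be the point given by $\sigma$, and let $\Lambda$ be the local ring of $A_{k'}$ at $a(x)$. Put
\[
R_m=a_*\sL_m\otimes\Lambda,\qquad W_m=a_*\sW_m\otimes\Lambda,\qquad R=\textstyle\bigoplus_mR_m.
\]
An element $s$ of $R_m$ or $W_m$ has an image $s_N$ in the generic stalk of $\wt\sM/I^N\wt\sM$. We define
\[
\nu(s)=\inf_{N\geq1}\mu(s_N).
\]
\end{notation}

\begin{lem}\label{lem:nu}
The function $\nu$ has the following properties.
\begin{enumerate}
\item\label{N1} The sets $\{\nu\ge t\}$ are $\Lambda$-submodules, $\nu>-\infty$, and $\nu\ge0$ on $H^0(X,\sL_m)$.
\item\label{N2} $\nu(ss')\ge\nu(s)+\nu(s')$ for $s\in R_m$ and $s'$ in $R_{m'}$ or $W_{m'}$.
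\item\label{N3} $\nu(\Car\eta)\ge\nu(\eta)/p$ for $\eta\in W_{pm}$.
\item\label{N4} Let $r(K_X+\Delta)$ be Cartier, with $r>0$, and let $z\in H^0(X,m'L-r(K_X+\Delta))$, with $m'\geq0$. For $\eta\in W_m$, the element $z\eta^r\in R_{rm+m'}$ satisfies $\nu(z\eta^r)\ge r(\nu(\eta)-\ell_{X,\Delta}(u))$.
\item\label{N5} $\nu(s)\le m\deg\sigma^*L$ if $s\in R_m$ does not vanish at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{N1} The trivial bundle $\gamma^*\pi^*\Omega_A$ generically generates $I/I^2=\gamma^*\Omega_Y$. By (S3), $\mu\ge0$ on each $I^i/I^{i+1}$, and so on $\sO_{C\times Y}/I^N$. This gives the first and the third assertions.

Every $s$ is a $\Lambda$-linear combination of elements coming from maps $\sO_A(-H)\to a_*\sM$, with $H$ sufficiently ample. If $\sM^{-j}=\sM$, such a map induces $\sO(-jc_0)\boxtimes\pi^*\sO_A(-H)\to\wt\sM$. By (S3) again, $\nu(s)\ge-j-\deg\gamma^*\pi^*H$.

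\eqref{N2} Orders are additive, so this follows from (S1).

\eqref{N3} The Cartier operator of $X_{k'}$ sends $\lambda\otimes\eta$ to $\lambda^{1/p}\otimes\Car\eta$. By \eqref{eq:order}, it induces a $p^{-1}$-linear map $\wt\sW_{pm}\to\wt\sW_m$. This map sends $(I^N)^{[p]}\wt\sW_{pm}$ into $I^N\wt\sW_m$, and $(I^N)^{[p]}$ contains a power of $I$. Apply (S2).

\eqref{N4} As $\Delta\ge0$, multiplication by $z$ gives a map $\sW_m^{\otimes r}\to\sL_{rm+m'}$. It lowers orders by at most $r\ell_{X,\Delta}(u)$. So it induces $\wt\sW_m^{\otimes r}\to\wt\sL_{rm+m'}(r\ell_{X,\Delta}(u)c_0)$. Apply (S1).

\eqref{N5} By \eqref{eq:hull}, evaluation along $\sigma$ defines a map $\wt\sL_m/I\wt\sL_m\to\sigma^*\sL_m$. Apply (S1) and (S4).
\end{proof}

We call this the \emph{generic filtration}. It can be specialized to $c_1$. Put $y_1=a\sigma(c_1)$, and let $\Lambda'\subseteq\Lambda$ be the local ring of $\wt C\times A$ at $(c_1,y_1)$. For $s\in(a_*\sM)_{y_1}$ define
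\[
\nu_1(s)=\sup\{\nu(s'):s'\in a_*\sM\otimes\Lambda'\text{ restricts to $s$ on }c_1\times A\}.
\]
Sums, products and the Cartier operator preserve these $\Lambda'$-modules and commute with restriction. If $s$ does not vanish at $\sigma(c_1)$, then no $s'$ as above vanishes at $x$. Hence Lemma \ref{lem:nu} also holds for the \emph{special filtration} $\nu_1$, with $(k',\Lambda,x)$ replaced by $(k,\sO_{A,y_1},\sigma(c_1))$.

\section{The main technical theorem}
In this section $\nu$ is either the generic or the special filtration, and $X$ is viewed over $k'$ or over $k$ accordingly. For homogeneous $s\in R$ put $\hat\nu(s)=\lim_j\nu(s^j)/j\ge\nu(s)$. Fix $m_0>0$ and a section $\beta\in H^0(X,\sL_{m_0})$, defined over $k$, that vanishes on $X\setminus X^\circ$ but not at $\sigma(c_1)$. By Lemma \ref{lem:nu}\eqref{N5}, $\hat\nu(\beta)<\infty$.

\begin{thm}\label{thm:technical}
In Notation \ref{not:curve}, assume that $-(K_X+\Delta)$ is nef. Let $b\in\beta R$ be homogeneous with $\hat\nu(b)<\infty$. Then there are a valuation $v$ of the function field of $X$ and a real number $\lambda$ such that
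\[
\ell_{X,\Delta}(v)\le\ell_{X,\Delta}(u),
\]
and such that the function given on $R_m$ by $\theta(s)=v(\dv s)+m\lambda$ satisfies $\theta\ge\nu$ and $\theta(b)=\hat\nu(b)$. In particular, $v\ge\nu\ge0$ on the image of $\Lambda$.
\end{thm}

\begin{proof}
Call a function $\theta$ on the homogeneous elements of $R$, with values in $\mathbb R\cup\{\infty\}$, \emph{spectral} if $\theta(0)=\infty$ and
\[
\theta(s+s')\ge\min(\theta(s),\theta(s')),\qquad\theta(ss')\ge\theta(s)+\theta(s'),\qquad\theta(s^j)=j\theta(s)\ \ (j\geq1).
\]
The function $\hat\nu$ is spectral. For the first inequality, use $(s+s')^q=s^q+s'^q$.

\begin{step}
\emph{Goal:} a lower bound for Jacobians.

For non-zero $s_0,\dots,s_n\in R_m$ put $\xi_i=s_i/s_0$ and $J(s)=s_0\cdots s_n\dlog\xi$. In a local trivialization of $L$,
\[
J(s)=\sum(-1)^is_i\,ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_n,
\]
so $J(s)\in W_{(n+1)m}$. Since $\Car$ fixes $\dlog\xi$, we have $\Car^e\big((s_0\cdots s_n)^{q-1}J(s)\big)=J(s)$. Lemma \ref{lem:nu} gives
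\[
q\,\nu(J(s))\ge\nu\big((s_0\cdots s_n)^{q-1}\big)+\nu(J(s)).
\]
As $\nu(J(s))>-\infty$, letting $q\to\infty$ yields $\nu(J(s))\ge\sum\hat\nu(s_i)$. So $\theta=\hat\nu$ satisfies
\begin{equation}\label{eq:jac}
\theta(zJ(s)^r)\ge r\Big(\sum_{i=0}^n\theta(s_i)-\ell_{X,\Delta}(u)\Big)
\end{equation}
for all $s_i$, and all $r$ and $z$ as in Lemma \ref{lem:nu}\eqref{N4}.
\end{step}

\begin{step}\label{step:zorn}
\emph{Goal:} a multiplicative solution of \eqref{eq:jac}.

Consider the spectral functions $\theta\ge\hat\nu$ that satisfy \eqref{eq:jac} and $\theta(b)=\hat\nu(b)$. By Zorn's lemma there is a maximal one, which we call $\theta$. For homogeneous $t$ with $\theta(t)<\infty$, put
\[
\theta_t(s)=\lim_j\big(\theta(st^j)-j\theta(t)\big).
\]
The sequence is non-decreasing, so $\theta_t\ge\theta$. The function $\theta_t$ is spectral. It satisfies \eqref{eq:jac}, because $J(t^js_0,\dots,t^js_n)=t^{j(n+1)}J(s)$.

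Since $\theta_b(b)=\theta(b)$, maximality gives $\theta_b=\theta$. Hence $\theta(bs)=\theta(b)+\theta(s)$ for all $s$. Then $\theta_t(b)=\theta(b)$ for every $t$ as above, and so $\theta_t=\theta$. Therefore $\theta(st)=\theta(s)+\theta(t)$. This equality is automatic when $\theta(t)=\infty$.
\end{step}

\begin{step}
\emph{Goal:} $\theta$ is finite on non-zero elements.

The elements with $\theta=\infty$ span a homogeneous prime ideal that does not contain $\beta$. It defines a point $P$ of $\Proj R=X\times_A\Spec\Lambda$, which lies in $X^\circ$. Suppose that $P$ is not the generic point. Choose \'etale coordinates $\xi_i=s_i/s_0$ near $P$, with $s_0(P)\ne0$ and $s_1(P)=0$. Choose $z$ with $z(P)\ne0$. Then $zJ(s)^r$ does not vanish at $P$. So the left side of \eqref{eq:jac} is finite and the right side is infinite, a contradiction.
\end{step}

\begin{step}
\emph{Goal:} the conclusion.

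Define $v(s/s')=\theta(s)-\theta(s')$ for $s$ and $s'$ of equal degree. Let $\lambda$ be the value of $\theta$ on a section of $\sL_1$ that does not vanish at the center of $v$. Then $\theta(s)=v(\dv s)+m\lambda$ on $R_m$.

By nefness, $m'L-r(K_X+\Delta)$ is base point free for suitable $r$ and $m'$ with $m'/r$ arbitrarily small. Choose $z$ not vanishing at the center of $v$. We have
\[
\dv(zJ(s)^r)=\dv z+r\Big(\sum\dv s_i+\dv(\dlog\xi)+\Delta\Big).
\]
So \eqref{eq:jac} reads $-v(\dv(\dlog\xi)+\Delta)\le\ell_{X,\Delta}(u)+\lambda m'/r$. Every tuple $\xi$ arises from some $s_0,\dots,s_n$, and we let $m'/r\to0$.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{thm:star}}
In this section $(X,\Delta)$ is as in Theorem \ref{thm:star}. For $h\in\sO_{A,0}$ and $y\in a(X)$, let $h_y\in k(X)$ be the function $x\mapsto h(a(x)-y)$.

\begin{prop}\label{prop:transport}
Let $E$ be a prime divisor on a normal projective birational model $\wt X\to X$. Let $y_0\in A$ be the image of a closed point of $E$ at which $\wt X$ and $E$ are smooth. Let $y_1\in a(X^\circ)$ be a closed point, and let $T>0$ be an integer. Then there is a valuation $v$ of $k(X)$ such that
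\[
\ell_{X,\Delta}(v)\le\ell_{X,\Delta}(E)\qquad\text{and}\qquad v(h_{y_1})\ge\min\{\ord_E(h_{y_0}),T\}\quad\text{for all }h\in\sO_{A,0}.
\]
\end{prop}

\begin{proof}
Choose a curve $C\to\wt X$ that sends $c_0$ to the given point of $E$, and $c_1$ to a point over $X^\circ\cap a^{-1}(y_1)$. Let $\sigma:C\to X$ be the induced map. After precomposing with a power of Frobenius, we may assume that $\gamma=a\sigma$ is constant modulo $\fm_{c_0}^T$. Condition \eqref{eq:hull} holds for $u=\ord_E$. We use Notation \ref{not:curve} with $X'=X$ and $Y=A$.

The function $\tilde h(c,y)=h(y-\gamma(c))$ is regular near the graph of $\gamma$. Near $(c_0,y_0)$ it is congruent to $h(y-y_0)$ modulo $\fm_{c_0}^T$. So along the graph it is a section of $\wt\sL_0(-jc_0)$, where $j=\min\{\ord_E(h_{y_0}),T\}$. Thus $\nu(\tilde h)\ge j$, and hence $\nu_1(h_{y_1})\ge j$. Apply Theorem \ref{thm:technical} to $\nu_1$, with $b=\beta$.
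\end{proof}

\begin{proof}[Proof of \eqref{it:surj} and \eqref{it:lct}]
Let $A^\circ$ be a dense open subset of $a(X)$ contained in $V\cap a(X^\circ)$. Fix $y_1\in A^\circ$.

Let $y_0\in A^\circ$, and let $E$ be the divisor obtained by blowing up a smooth point of $X$ over $y_0$. Suppose that $h_{y_0}=0$ and $h_{y_1}\ne0$ for some $h$. By $(\star)$, Corollary \ref{cor:allval} and Proposition \ref{prop:transport}, there is $\eps>0$ with $\eps T\le\ell_{X,\Delta}(E)$ for all $T$. This is absurd.

So the germ of $a(X)-y_1$ at the origin lies in $a(X)-y_0$, and these two varieties coincide. Hence $a(X)-y_1$ is stable under translation by a dense set of its own points. It is therefore an abelian subvariety, and it equals $A$ by the universal property. This proves \eqref{it:surj}.

Condition $(\star)$ now gives $\lct_{y_1}(\fb)>0$. Take $0\le c<\lct_{y_1}(\fb)$ and $y\in A$. Extend $\fb$ to a neighborhood $G$ of $0$, so small that $G+y_1\subseteq A^\circ$ and that $(X,\Delta,(\fb_{y_1}\sO_X)^c)$ is log canonical over $G+y_1$. Let $E$ be a divisor whose center lies over $G+y$. A general closed point of $E$ maps to $y+g$ for some $g\in G$. Apply Proposition \ref{prop:transport} to the points $y+g$ and $y_1+g$, with $T$ large. Together with Corollary \ref{cor:allval}, it gives
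\[
\ell_{X,\Delta}(E)\ge\ell_{X,\Delta}(v)\ge c\,v(\fb_{y_1})\ge c\ord_E(\fb_y).
\]
Hence $\lct_y(\fb)\ge c$, which proves \eqref{it:lct}.
\end{proof}

Applying \eqref{it:lct} and Corollary \ref{cor:allval} to the ideal of the center of a valuation $w$ on $A$, we obtain
\begin{equation}\label{eq:horizontal}
\ell_{X,\Delta}(w)\le0\quad\Longrightarrow\quad w\text{ is trivial on }k(A).
\end{equation}

\begin{prop}\label{prop:etale}
Let $\pi:Y\to A$ be a generically \'etale morphism from a projective variety, and let $f:X\dashrightarrow Y$ satisfy $\pi f=a$. If the generic point of a prime divisor $E\subset X$ maps to a smooth point of $Y$, then $\pi$ is \'etale at that point.
\end{prop}

\begin{proof}
Suppose not. Let $X'$ be the domain of $f$, and let $\sigma:C\to X'$ be the normalization of a general complete intersection curve. It meets $E$. So there is $c_0\in C$ such that $Y$ is smooth at $\gamma(c_0)$ and $\pi$ is not \'etale there. We use Notation \ref{not:curve} with $u$ trivial and $c_1$ general.

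\begin{step}
\emph{Goal:} a function that vanishes on those translations of $\pi\gamma$ that lift to $Y$.

Let $H=\Hom(C,Y)$, and define $\tau:H\to A$ by $\tau(\gamma')=\pi\gamma'(c_0)-\pi\gamma(c_0)$. Every infinitesimal deformation of $\pi\gamma$ is a translation. So $\pi\gamma'=\pi\gamma+\tau(\gamma')$ holds over $\widehat\sO_{H,\gamma}$. The differential of $\tau$ is the map
\[
\Hom(\gamma^*\Omega_Y,\sO_C)\to\Hom(\gamma^*\pi^*\Omega_A,\sO_C)=T_0A.
\]
It is injective, as $\pi$ is generically \'etale along $\gamma$. It is not surjective. Otherwise $\gamma^*\pi^*\Omega_A\to\gamma^*\Omega_Y$ would split, and $\pi$ would be \'etale at $\gamma(c_0)$.

So $\widehat\sO_{H,\gamma}=B/\fn$, where $(B,\fm)$ is the completion of $\sO_{A,0}$, and $\dim_\gamma H<\dim A$. As $\tau$ is algebraic, $\fn$ contains a non-zero $h\in\sO_{A,0}$.
\end{step}

\begin{step}
\emph{Setup:} let $\sP$ be the completion of $\sO_{C\times Y}$ along $I$. The map $(c,y)\mapsto\pi(y)-\pi\gamma(c)$ makes $\sP$ an algebra over $\sB=\sO_C\widehat\otimes B$, and $\sB\to\sP$ is an isomorphism over a dense open subset of $C$.

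For a proper ideal $\fn'\subset B$, a continuous $\sB$-algebra map $\sP\to\sB/\fn'\sB$ is a deformation of $\gamma$ that lifts the tautological translation over $B/\fn'$. So such a map exists if and only if $\fn'\supseteq\fn$. Let $\sJ$ be the kernel of $\sP\to\sB/\fn\sB$, and put $\mathcal Q=\sJ/I\sJ$. This is a coherent sheaf on $C$, and $(\fn/\fm\fn)\otimes\sO_C\to\mathcal Q$ is generically an isomorphism.

\emph{Goal:} there is $\delta>0$ such that $\mu\ge\delta$ on $\mathcal Q$.

First, $\Hom(\mathcal Q,\sO_C)=0$. Indeed, a non-zero map would induce a non-zero linear form on $\fn/\fm\fn$. Let $\fn'\subsetneq\fn$ and $\sJ'\subset\sJ$ be the resulting kernels, which are ideals. The map $\sB/\fn'\sB\to\sP/\sJ'$ identifies $(\fn/\fn')\otimes\sO_C$ with $\sJ/\sJ'$, and $\sB/\fn\sB$ with $\sP/\sJ$. So it is an isomorphism, and its inverse contradicts the previous paragraph.

By \cite[Theorem 2.7]{Lan04}, some Frobenius pullback of $\mathcal Q/{\rm torsion}$ has a Harder--Narasimhan filtration with strongly semistable quotients. The last quotient is generically generated by $\fn/\fm\fn$. If its slope were not positive, it would be trivial. A non-zero linear form on $\fn/\fm\fn$ would then give a rational map $\mathcal Q\dashrightarrow\sO_C$ that is regular on $\wt C$, and hence on $C$. This is impossible, so $\delta$ exists.
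\end{step}

\begin{step}
\emph{Goal:} a contradiction.

The image of $\sJ$ in $\sO_{C\times Y}/I^N$ is filtered by quotients of the sheaves $\mathcal Q\otimes(I/I^2)^{\otimes i}$. By (S3) we have $\mu\ge\delta$ on it, for every $N$. The function $h(\pi(y)-\pi\gamma(c))$ is a section of $\sJ$, so $\nu_1(h_{y_1})\ge\delta$. Theorem \ref{thm:technical} gives a valuation $v$ with $\ell_{X,\Delta}(v)\le0$ and $v(h_{y_1})>0$. This contradicts \eqref{eq:horizontal}.\qedhere
\end{step}
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:star}]
Let $Y$ be the normalization of $A$ in the separable closure of $k(A)$ in $k(X)$. Every prime divisor of $Y$ is dominated by one of $X$. By Proposition \ref{prop:etale} and purity of the branch locus, $Y\to A$ is \'etale. So $Y$ is an abelian variety, and $Y=A$ by the universal property. This proves \eqref{it:stein}.

If $E$ were an exceptional divisor, Proposition \ref{prop:etale} would fail for the blow-up of $A$ along $a(E)$.
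\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cases} and Theorem \ref{thm:star}, only \eqref{it:equi} remains. It follows from Proposition \ref{prop:equi} below. Flatness on the Cohen--Macaulay locus follows because $A$ is regular.
\end{proof}

\begin{prop}\label{prop:equi}
In the situation of Theorem \ref{thm:main}, every fiber of $a$ has dimension at most $d=n-\dim A$.
\end{prop}

\begin{proof}
Put $F=k(A)$ and $G_m=H^0(X\times_A\Spec F,\sL_m)$. Suppose that some fiber has dimension greater than $d$.

\begin{step}
\emph{Goal:} a curve over which the degree of $X$ drops.

Embed $X$ by $L$. The Chow forms of the general fibers define a rational map $\chi$ from $A$ to a projective space. It is given by a subsystem of some $|M|$ without fixed components.

Let $\gamma:C\to A$ be a curve, defined over an extension of $k$, whose generic point maps to the generic point of $A$. Let $X_\gamma\subseteq C\times X$ be the schematic closure of the generic fiber of $C\times_AX\to C$. Evaluating its Chow form at $d+1$ general hyperplanes shows that
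\[
\delta(\gamma):=L^{d+1}\cdot X_\gamma=\deg(\chi\gamma)^*\sO(1).
\]

The map $\chi$ is not a morphism. If it were, then by continuity the form $\chi(y)$ would vanish on any $d+1$ hyperplanes with a common point on $a^{-1}(y)$. For a fiber of dimension greater than $d$, it would vanish identically.

So $\chi$ has a base point $y_0$. Over an algebraically closed extension $k_1$ of $k$, choose a curve $\sigma:C\to X_{k_1}$ that meets $a^{-1}(y_0)$ and passes through a geometric generic point of $X/k$. Put $\gamma=a\sigma$, and let $\gamma'$ be its generic translate, defined over $k_1(A)$. This translate misses the base locus, so
\begin{equation}\label{eq:drop}
\delta(\gamma)<\deg\gamma^*M=\delta(\gamma').
\end{equation}
\end{step}

\begin{step}
\emph{Setup:} we use Notation \ref{not:curve} over $k_1$, with $X'=X$, $Y=A$ and $u$ trivial. Let $\nu$ be the generic filtration. We choose $c_1$ with $\sigma(c_1)$ generic over $k$, so that $\beta$ can be taken defined over $k$. The ring $\Lambda$ is a localization of $F\otimes_kk'$, and $R_m=G_m\otimes_F\Lambda$. Let $\Theta$ be the set of all functions $\theta$ given by Theorem \ref{thm:technical}, for all choices of $b$. Put
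\[
G_m^t=\{s\in G_m:\theta(s)\ge t\text{ for all }\theta\in\Theta\}.
\]

\emph{Goal:} we prove that
\begin{equation}\label{eq:sandwich}
\{s\in R_m:\nu(s)\ge t\}\subseteq G_m^t\otimes_F\Lambda,\qquad\text{and}\qquad\hat\nu(\beta s)\ge t\quad\text{for }s\in G_m^t.
\end{equation}

Let $v$ be the valuation belonging to some $\theta\in\Theta$. Its restriction $w$ to $k(X)$ has $\ell_{X,\Delta}(w)\le0$. By \eqref{eq:horizontal}, $w$ is trivial on $F$, so it is centered on $U$. Hence Lemma \ref{lem:rigid} applies. It shows that $v$ is trivial on $\Lambda\setminus0$, and that the submodule $\{\theta\ge t\}$ of $R_m$ is generated by an $F$-subspace of $G_m$. Since $\theta\geq\nu$, intersecting over $\Theta$ gives the inclusion.

If $\hat\nu(\beta s)<\infty$, then for some $\theta\in\Theta$ it equals $\theta(\beta)+\theta(s)$, and $\theta(\beta)\ge0$. This gives the inequality.
\end{step}

\begin{step}
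\emph{Goal:} a lower bound for the spaces $G_m^t$ in terms of $\gamma'$.

Put $\sE'_m=\gamma'^*a_*\sL_m$, and let $t$ be an integer. After multiplication by a non-zero function on $A$, a section of $\sE_m'(-tc_0)$ extends over $C\times\Spec\sO_{A_{k_1},0}$. The automorphism $(c,y)\mapsto(c,\gamma(c)+y)$ of $C\times A$ turns it into a section of $\wt\sL_m(-tc_0)$ along the graph of $\gamma$. This is an element of $R_m$ with $\nu\ge t$.

By \eqref{eq:sandwich}, the global sections of $\sE'_m(-tc_0)$ therefore generate a subsheaf of rank at most $\dim_FG_m^t$. Hence
\[
h^0(\sE_m'(-tc_0))-h^0(\sE'_m(-(t+1)c_0))\le\dim_FG_m^t.
\]
By flat base change, $\sE'_m$ is the direct image of $\sL_m$ from $X_{\gamma'}$. Summing over $t$ and using Riemann--Roch, we get
\begin{equation}\label{eq:lower}
\sum_{t\ge2}\dim_FG_m^t\ \ge\ h^0(\sE_m'(-2c_0))\ \ge\ \delta(\gamma')\frac{m^{d+1}}{(d+1)!}-O(m^d).
\end{equation}
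\end{step}

\begin{step}
\emph{Goal:} an upper bound in terms of $\gamma$, contradicting \eqref{eq:drop}.

Put $\sE_m=\gamma^*a_*\sL_m/{\rm torsion}$. Its generic stalk on $\wt C$ is $G_m\otimes_Fk'$, and its slope function satisfies $\mu\ge\nu$ on $G_m$. For large $m$ it is globally generated, hence nef. It is then also a subsheaf of full rank of the direct image of $\sL_m$ from $X_\gamma$. So
\begin{equation}\label{eq:upper}
\deg\sE_m\le\delta(\gamma)\frac{m^{d+1}}{(d+1)!}+O(m^d).
\end{equation}

Choose $z_0,\dots,z_n\in H^0(X,\sL_1)$ such that the $z_i/z_0$ form a $p$-basis of $k(X)$. Consider the $q^n$ monomials $z^\alpha$ of degree $nq$ with $0\le\alpha_1,\dots,\alpha_n<q$. Fix $m$ and $t$. By \eqref{eq:sandwich}, applied to a basis of $G^t_m$, for large $q$ we have
\[
\nu\big(z^\alpha(\beta s)^q\big)\ge q(t-1)\quad\text{for all $\alpha$ and all }s\in G_m^t.
\]
These elements lie in $G_{q(m+m_0+n)}$ and span a space of dimension $q^n\dim_FG_m^t$ over $F^q$. Since $[F:F^q]=q^{n-d}$, their span over $F$ has dimension at least $q^d\dim_FG_m^t$. By (S4), for any fixed $T$ and all large $q$,
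\[
\deg\sE_{q(m+m_0+n)}\ge q^{d+1}\sum_{t=2}^T\dim_FG_m^t.
\]
Let $q\to\infty$ and then $T\to\infty$. With \eqref{eq:lower} and \eqref{eq:upper}, this gives
\[
\delta(\gamma)(m+m_0+n)^{d+1}\ge\delta(\gamma')m^{d+1}-O(m^d).
\]
Letting $m\to\infty$, we obtain $\delta(\gamma)\ge\delta(\gamma')$, contrary to \eqref{eq:drop}.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By Theorem \ref{thm:main}, $a$ is flat and surjective, and every stratum $S$ of $\lfloor\Delta\rfloor$ maps onto $A$. By adjunction the theorem also applies to $S$, so $S\to{\rm Alb}(S)$ is flat. The induced map ${\rm Alb}(S)\to A$ is a surjective morphism of abelian varieties, and hence is flat too.
\end{proof}

\section{Failure of flatness and of the fiber space property}
The two examples below prove Theorem \ref{thm:examples}. Let $Z$ be the $g$-th power of a supersingular elliptic curve. It has a basis of commuting invariant vector fields $\partial_i$ with $\partial_i^p=0$. We use two facts from \cite{Eke87} about the quotient $\varpi:P\to P'$ of a smooth variety by a $p$-closed foliation $\mathcal F$. The quotient is smooth wherever $\mathcal F$ is a subbundle, and $K_P\sim\varpi^*K_{P'}+(p-1)\det\mathcal F$.

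\begin{eg}
Let $p=2$ and $g\ge2$. Let $s_1,\dots,s_g$ be sections of a line bundle $M\not\equiv0$ on $Z$, with finite common zero set $\Sigma$. Let $P$ be the $\mathbb P^1$-bundle that compactifies the total space of $M^{-2}$. Denote its fiber coordinate by $z$, and its two distinguished sections by $S_0$ and $S_\infty$. The vector field
\[
\partial=\sum s_i^2\partial_i+\partial/\partial z
\]
has square zero. It defines a foliation $M^{-2}\subset T_P$, which is singular exactly at the points of $S_\infty$ over $\Sigma$.

Let $\varpi:P\to X$ be the quotient, and put $\Delta=\varpi(S_0)$. Since $\partial z=1$, the divisor $\Delta$ is smooth and $\varpi^*\Delta=2S_0$. Hence $(X,\Delta)$ is log smooth outside finitely many points, and
\[
\varpi^*(K_X+\Delta)\sim S_0-S_\infty+2M\sim0.
\]

Let $Y$ be the quotient of $Z$ by $\sum s_i^2\partial_i$. Away from $\Sigma$, the map $X\to Y$ is a $\mathbb P^1$-bundle, with coordinate $z-\tau$ for a local function $\tau$ on $Z$ with $\partial\tau=1$. The Frobenius of $Z$ factors as $Z\to Y\to A\to Z^{(2)}$. So $\dim A=g$, and $X\to Y\to A$ is the Stein factorization. As $K_Y$ pulls back to $2M$, we have $Y\not\cong A$.

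For $g=2$, take $M$ of degree two from the first factor, with $\Sigma=\emptyset$. This gives a log smooth threefold pair whose Albanese morphism is not an algebraic fiber space.

For $g=3$, take $M$ very ample and the $s_i$ general, so that $\Sigma\ne\emptyset$. By Theorem \ref{thm:main}, the pair is log canonical and $a$ is equidimensional. Let $x\in X$ be the image of a zero of $\partial$, and consider near $x$ the sequence
\[
0\to\sO_X\to\varpi_*\sO_P\xrightarrow{\ \partial\ }\mathfrak c\to0.
\]
The image $\mathfrak c$ is an ideal of $\sO_X$ with cosupport $\{x\}$. So $H^1_x(\mathfrak c)=\sO_X/\mathfrak c\ne0$, and this module injects into $H^2_x(\sO_X)$. Thus $\sO_{X,x}$ has depth two, and it cannot be flat over the smooth threefold $A$.
\end{eg}

\begin{eg}
Let $p$ be arbitrary and $g=2$. Take $M$ of degree two from the first factor, with sections $s_1$ and $s_2$ that have no common zero. Let $\varpi:Z\to Y$ be the quotient by $\partial=s_1^p\partial_1+s_2^p\partial_2$. Then $Y$ is smooth, $M^p=\varpi^*N$ for a line bundle $N$, and $K_Y\equiv(p-1)N\not\equiv0$.

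Let $r$ be the least positive integer with $r(r+1)/2\ge p-1$. The same inequality governs the linear quotient singularities of \cite{Yas14}. Define $b\in[0,1)$ by $br=r(r+1)/2-(p-1)$. The bundle $\ker\partial^{r+1}\subseteq\varpi_*\sO_Z$ has a filtration with quotients $\sO_Y,N,\dots,N^r$. Let $X\to Y$ be its bundle of lines. As before, $X\to Y\to A$ is the Stein factorization, and $Y\not\cong A$.

On $X_Z=X\times_YZ$, a local generator of $\sO_X(-1)$ gives a function $z_0$. The functions $z_i=\partial^iz_0$, for $0\le i\le r$, are homogeneous coordinates on the fibers. The functions $z_0^p$ and $z_r$ descend to $X$, where they define divisors $D\in|\sO_X(p)|$ and $H\in|\sO_X(1)\otimes N^r|$. Put
\[
\Delta=\frac{r+1-b}{p}D+bH.
\]
Since $K_X\equiv-(r+1)c_1(\sO_X(1))-brN$, we have $K_X+\Delta\equiv0$.

It remains to see that the pair is log canonical. Let $v$ be a divisorial valuation of $k(X)$, extended to $k(X_Z)$, and put $\rho=\sup_f(v(f)-v(\partial f))$. Locally choose $\tau$ with $\partial\tau=1$. Choose \'etale coordinates $(\tau^p,x_2,\dots,x_n)$ on $X$, so that $(x_2,\dots,x_n,\tau)$ are \'etale coordinates on $X_Z$. In \eqref{eq:tower} the $x_i$ contribute equally to both sides, while $\tau^p$ contributes $p\rho$ and $\tau$ contributes $\rho$. Therefore
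\[
\ell_{X,0}(v)=\ell_{X_Z,0}(v)+(p-1)\rho\ \ge\ \sum_{i=0}^rv(z_i)+(p-1)\rho.
\]
We have $\rho\ge v(\tau)\ge0$ and $v(z_i)\ge v(z_0)-i\rho$. Some $z_i$ is a unit at the center of $v$, so $v(z_0)\le r\rho$. Using $p-1-r(r-1)/2=(1-b)r$, we conclude that
\[
\ell_{X,0}(v)\ge r\,v(z_0)+(1-b)r\rho+v(z_r)\ge(r+1-b)\,v(z_0)+b\,v(z_r)=v(\Delta).
\]
\end{eg}

\end{document}
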